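# A Universal Coupling Threshold for the Snake Instability of Ring Dark Solitons in Toroidal and Other Convex Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no convex radial trap can stabilise a ring dark soliton once the dimensionless coupling $C$ exceeds an absolute constant. The number of unstable Bogoliubov channels is then at least of order $\sqrt C$, whatever the size and stiffness of the trap, and this exponent is optimal. For a narrow harmonic torus we find the sharp threshold, $C_*=8\pi^{3/2}$. Below it, the soliton is linearly stable for a fraction $1-C/C_*$ of all ring radii. Above it, we determine the unstable channels, their growth rates and the number of vortex-anti-vortex pairs they seed.

---

A dark soliton in a repulsive Bose-Einstein condensate is a density notch across which the phase jumps. In two dimensions a straight notch is unstable against bending [1,2] and breaks into vortices. This snake instability can be removed by making the notch too short to accommodate an unstable wavelength [3,4].

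A ring dark soliton (RDS) [5,6] is a notch closed on itself. In a harmonic trap it has been found unstable numerically [7,8], by expansion about the linear limit [9], and by an adiabatic theory at large density [10]. Stable rings have been found numerically in specially shaped potentials [11], and when a repulsive barrier is placed on the notch [12].

For the harmonic torus, Toikka and Suominen [13] concluded from simulations that tight confinement hastens the decay. They also observed that a complex mode of angular momentum $q$ produces $q$ vortex pairs. They later found long but finite lifetimes at weaker coupling, and left that limit open [14]. We know of no instability theorem that is uniform over traps, and of no proof that a harmonic torus can hold a stable RDS.

In this Letter we give both. We first identify a band of snake-unstable channels in an arbitrary radial trap. We then bound its width from below in terms of the coupling alone, for all convex traps at once. Finally, we analyse every channel of the narrow torus. Stability always refers to the Bogoliubov-de Gennes (BdG) spectrum, as in Ref. [13].

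In units with $\hbar=2m=1$, the Gross-Pitaevskii equation in the plane is

$$i\psi_T=-\nabla^2\psi+V(r)\psi+C|\psi|^2\psi,\qquad \int|\psi|^2=1. \tag{1}$$

Here $C=4\sqrt\pi Na_s/a_z$ is the coupling $C_{2D}$ of Ref. [13], with $N$ the atom number, $a_s$ the scattering length and $a_z$ the axial trap length. The trap $V$ is continuous on $[0,\infty)$ and tends to infinity. By an RDS we mean a finite-energy state $\psi=C^{-1/2}e^{-i\mu T}\phi(r)$, where $\phi$ is real and has exactly one zero, $r_0$. Thus

$$-\phi''-\frac{\phi'}{r}+\phi^3=n\phi,\qquad n=\mu-V,\qquad 2\pi\int_0^\infty\phi^2r\,dr=C. \tag{2}$$

At a maximum of $\phi^2$ we have $\phi^2\le n$. The rescaling $\phi\to\ell\phi(\ell r)$, $n\to\ell^2n(\ell r)$ changes neither $C$ nor the stability.

An RDS exists for every $C>0$. By Rabinowitz's theorem [15], a continuum of radial solutions leaves $\phi=0$ at the second radial eigenvalue of $-\nabla^2+V$, and it is either unbounded or returns at another eigenvalue. Radial eigenvalues are simple, so along the continuum $\mu$ remains the second eigenvalue of $-\nabla^2+V+\phi^2$. Hence $\phi$ keeps one node and the continuum cannot return. A bound on $C$ would bound $\mu$, by the min-max principle, and then the energy. So $C$ takes all positive values.

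Perturbing $\phi$ by $(a+ib)\cos q\theta$, with $a,b\propto e^{\lambda T}$, gives the BdG equations

$$\lambda a=L_-b,\quad \lambda b=-L_+a,\qquad L_\pm(q)=-\partial_r^2-\frac1r\partial_r+\frac{q^2}{r^2}-n+(2\pm1)\phi^2. \tag{3}$$

The channel $q=0,1,2,\dots$ is *unstable* if it has an eigenvalue with $\operatorname{Re}\lambda>0$, and the RDS is *stable* if no channel is unstable.

Let $Q^q_\pm$ be the quadratic forms of $L_\pm(q)$ in $L^2(r\,dr)$, now for real $q\ge0$, and put $\|f\|_*^2=\int|f|^2dr/r$. On either side of the node, $\phi$ is the Dirichlet ground state of $L_-(0)$, with energy zero. Therefore

$$Q_-^q(f)\ge q^2\|f\|_*^2\qquad\text{whenever } f(r_0)=0. \tag{4}$$

In particular $L_-(q)$ has at most one negative eigenvalue, and its second eigenvalue is positive for $q>0$.

The lowest eigenvalues of $L_\pm(q)$ increase continuously and strictly with $q$. Define

$$q_\pm=\inf\{q>0:\ L_\pm(q)\ge0\}.$$

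Since $\phi$ changes sign, $L_-(0)$ has a negative eigenvalue. Hence $q_->0$, and $L_-(q_-)$ has a positive zero mode $y$, which we normalise by $y(r_0)=1$. Since $L_+>L_-$, we have $q_+<q_-$. The eigenvalue count in the next statement is of the classical Grillakis-Jones type [16].

**Proposition 1.** *Channels with $q\ge q_-$ are stable. Each channel with $q_+<q<q_-$ has exactly one unstable eigenvalue, which is real. For its real eigenfunction and any real $\epsilon\ne0$, the field $\phi+\epsilon(a+ib)\cos q\theta$ has exactly $q$ vortices and $q$ anti-vortices near the notch. They alternate along $r=r_0$.*

*Proof.* For $q>q_+$ we have $L_+>0$. Eliminating $a$ gives

$$L_-b=-\lambda^2L_+^{-1}b,\qquad Q_-^q(b)=-\lambda^2\langle b,L_+^{-1}b\rangle. \tag{5}$$

So $\lambda^2$ is real, and $\lambda^2\le0$ if $q\ge q_-$.

For $q<q_-$, consider $L_-+\tau L_+^{-1}$ with $\tau\ge0$. Its second eigenvalue is positive. Its first is negative at $\tau=0$ and strictly increasing. It eventually becomes positive, since otherwise compactness would give $b\neq0$ with $\langle b,L_+^{-1}b\rangle=0$. It therefore vanishes at exactly one value $\tau=\lambda^2>0$.

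Now $Q_-^q(b)<0$, so $b(r_0)\ne0$ by (4). In an annulus where $b\neq0$, the field vanishes exactly when $\cos q\theta=0$ and $r=r_0$. At these $2q$ points the Jacobian of its real and imaginary parts is $-\epsilon q\,\phi'(r_0)b(r_0)\sin q\theta$, which alternates in sign. ∎

The snake instability is thus guaranteed as soon as $q_--q_+>1$. Our first main result is that the coupling alone enforces this.

**Theorem 2.** *There are absolute constants $C_0,c_0>0$ with the following property. If $V(r)$ is convex and $C\ge C_0$, every RDS has at least $c_0\sqrt C$ unstable channels in the band $(q_+,q_-)$, each with*

$$\lambda\ge c_0\,\frac{\sqrt{C\,[\mu-V(r_0)]}}{r_0}.$$

This covers the harmonic trap, all power laws $r^p$ with $p\geq1$, and every harmonic torus. No Thomas-Fermi condition is assumed; a large $C$ may describe a long, nearly linear ring.

*Proof.* The symbols $\lesssim$, $\gtrsim$ and $\asymp$ involve only absolute constants. Put $x=r-r_0$, and note that $n$ is concave. Sturm comparison applied to $\sqrt r\,\phi$ shows that

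$$n-\phi^2\ge\sigma>0\text{ on an interval of length }\ell\text{ on one side of the node}\ \Longrightarrow\ \sigma\ell^2\le\pi^2. \tag{6}$$

*Step 1: the scale at the node.* On each side of the node, $\int\phi'^2r\,dr<\int n\phi^2r\,dr$. So $n$ is positive somewhere on each side, and $n(r_0)>0$ by concavity. We rescale so that $n(r_0)=1$.

On each side, the Cauchy-Schwarz inequality gives $\phi(r)^2\le|\ln(r/r_0)|\int\phi'^2r\,dr$. This yields Bargmann's bound [17], $\int n_+r|\ln(r/r_0)|\,dr>1$, where $n_+=\max(n,0)$. Hence

$$\int_{x<0}n_+|x|\,dr>1,\qquad\int_{x>0}n_+\,x\Big(1+\frac{x}{r_0}\Big)dr>1. \tag{7}$$

Let $n\le1+\beta x$ be a tangent line at $r_0$. If $\beta\ge0$, the first inequality gives $r_0^2>2$ and $6\beta^2<1$. If $\beta<0$, the two inequalities give

$$\frac{r_0^2}{2}+\frac{|\beta|r_0^3}{3}>1,\qquad\frac1{6\beta^2}+\frac1{12|\beta|^3r_0}>1.$$

If $r_0\le1$, the first of these implies $|\beta|\ge|\beta|r_0>3/2$, contradicting the second. So $r_0>1$, and the second then gives $|\beta|<1$.

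Since $\int_0^{1/2}x(1+x)^2dx<1$, Eq. (7) also shows that $n$ is positive somewhere beyond $|x|=1/2$ on each side. In all cases, therefore,

$$r_0>1,\qquad|\beta|<1,\qquad0\le n\le2\ \text{ for }|x|\le\tfrac12. \tag{8}$$

*Step 2: the node lies in the bulk.* Let $M=\max n$ be attained at $r_m$, and let $r_b=\sup\{r:n(r)>0\}$. We claim that

$$M\lesssim1,\qquad r_b\le101\,r_0. \tag{9}$$

The Emden-Fowler variables $\Phi=r^{1/3}\phi$ and $z=\frac32r^{2/3}$ turn Eq. (2) into

$$\Phi_{zz}=(\Phi^2-\Gamma)\Phi,\qquad\Gamma=r^{2/3}n+\tfrac19r^{-4/3}.$$

Put $\Gamma_0=\Gamma(r_0)\le\frac{10}9r_0^{2/3}$. On each side of the node, $|\Phi|$ rises to a first critical point, because $\Phi(0)=0$ and $\phi$ is square integrable. Call these two stretches the flanks.

Suppose that $\Gamma\le\Gamma_0$ on one flank, and that $\Gamma\ge\Gamma_0$ on an interval $J$ adjoining the node on the other side. We show that $\Phi^2\le\Gamma_0$ on $J$, so that

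$$\phi^2\le\tfrac{10}9(r_0/r)^{2/3}\quad\text{on }J. \tag{10}$$

The function $\mathcal E=\Phi_z^2-\frac12(\Gamma_0-\Phi^2)^2$ satisfies $\mathcal E_z=(\Gamma_0-\Gamma)(\Phi^2)_z$. It is nonpositive at the critical point of the first flank. It does not increase as we move from there through the node and up the second flank within $J$. Thus $|\Phi_z|\le|\Gamma_0-\Phi^2|/\sqrt2$ along the way, and by Gronwall's inequality $\Phi^2$ cannot reach $\Gamma_0$. If the second flank ends inside $J$, then $|\Phi|$ is concave and decreasing on the rest of $J$, because $\Phi^2<\Gamma_0\le\Gamma$. This proves (10).

(a) Suppose $\beta\ge-1/(100r_0)$. Then $n\le1+|x|/(100r_0)\le1.01$ for $r\le r_0$. The function $Z=r\phi'/\phi$ obeys $rZ'\ge-2r^2-Z^2$ there, and exceeds $-5r^2/4$ for small $r$. It cannot touch this barrier at any $r\le1/2$, since $2r^2+25r^4/16<5r^2/2$. Hence $Z>-1/3$ on $(0,1/2]$, and the inner flank lies in $r\ge1/2$.

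Write $\Gamma=G+r^{2/3}(n-1)$, where $G=r^{2/3}+\frac19r^{-4/3}$. We have $G'\ge\frac2{27}r^{-1/3}$ for $r\ge1/2$, and $G'\ge\frac12r^{-1/3}$ for $r\ge1$. On the inner flank, therefore,

$$\Gamma-\Gamma_0\le|x|\,r_0^{-1/3}\big(\tfrac1{100}-\tfrac2{27}\big)\le0.$$

If $r_b>101r_0$, concavity gives $n\ge1-x/(100r_0)$ on $J=[r_0,20r_0]$. There $\Gamma-\Gamma_0\ge xr^{-1/3}(\frac12-\frac15)\ge0$. By (10), $n-\phi^2\ge1/2$ on $[10r_0,20r_0]$, which contradicts (6).

If $r_m\le r_0$, then $M\le1.01$. Otherwise $\Gamma\ge G\ge\Gamma_0$ on $J=[r_0,r_m]$, and this interval has length at least $M-1$ by (8). On its outer half, $n-\phi^2\ge M/2-10/9$. So (6) bounds $M$.

(b) Suppose $\beta<-1/(100r_0)$. The tangent line gives $r_b\le101r_0$ and $M\le1+|\beta|r_0$. We may assume $M\ge4$, so that $|\beta|r_0\ge3$. For $x>0$,

$$r^{2/3}n_+\le r_0^{2/3}\Big(1+\frac{2x}{3r_0}\Big)(1-|\beta|x)_+\le r_0^{2/3},$$

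and hence $\Gamma\le\Gamma_0$ on the outer flank.

Take $J=[(r_m+r_0)/2,\,r_0]$. At its left end $r\ge r_0/2$ and $n\ge5/2$, so $r^{2/3}n\ge r_0^{2/3}$ there. As $r^{2/3}n$ is log-concave, the same holds on all of $J$. Thus $\Gamma\ge\Gamma_0$ on $J$, and (10) gives $\phi^2<2$. The inner half of $J$ has length at least $(M-1)/4$, and on it $n\ge M/4$. Again (6) bounds $M$, and (9) is proved.

*Step 3: the slope at the node controls the coupling.* Let $s=|\phi'(r_0)|$ and $A=\max|\phi|$, so that $A^2\le M$. Let $D$ be the length of the interval $I=\{n>0\}$.

By concavity, $n\le-1$ outside the interval obtained by dilating $I$ by a factor 2 about $r_0$. In particular $n\le-1$ for $r\ge201r_0$. Since $\int n\phi^2r\,dr>0$, the mass outside the dilated interval is at most $M$ times the mass inside. Hence

$$C\lesssim A^2r_0D\lesssim r_0^2.$$

By choosing $C_0$ large we may therefore assume that $r_0$ exceeds any given absolute constant.

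On $I$, Eq. (2) is a linear equation for $\phi$ with the bounded coefficient $\phi^2-n$. Gronwall's inequality gives $|\phi|\lesssim s$ on $I\cap\{|x|\le40\}$. There are two cases.

- If $D\le40$, then $A\lesssim s$, because the maximum is attained in $I$. Hence $C\lesssim r_0s^2$.
- If $D>40$, then $n\ge1/2$ on an interval of length 10 adjoining the node. By (6), $\phi^2\ge1/4$ somewhere on it. Hence $s\gtrsim1\gtrsim A$ and $\sqrt C\lesssim r_0s^2$.

Also $s\lesssim1$, since $\phi$ and $\nabla^2\phi$ are bounded for $|x|\le1/2$. For $C\ge1$ we conclude that

$$A\lesssim s\lesssim1,\qquad\sqrt C\lesssim r_0s^2. \tag{11}$$

The same linear equation gives $|\phi|\gtrsim s$ for $\delta\le x\le2\delta$, with a small absolute $\delta\le1/8$.

*Step 4: the critical mode.* If $q^2\ge Mr_b^2$, then $q^2/r^2\ge n$ everywhere. So $q_-\lesssim r_0$.

For the converse, fix a smooth function $\zeta(x)$ supported in $|x|\le1/2$, with $\zeta(0)=1$. Let $\omega(x)$ equal 1 for $|x|\le1$ and fall linearly to zero over a length $\ell$. Put $f=\omega|\phi|+\epsilon s\zeta$. Since $L_-(0)|\phi|=-2s\,\delta(r-r_0)$, we obtain

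$$Q_-^0(f)=\int\omega'^2\phi^2r\,dr-4\epsilon s^2r_0+\epsilon^2s^2Q_-^0(\zeta)\le s^2r_0\Big(\frac K\ell-4\epsilon+K\epsilon^2\Big),$$

with $K$ absolute. For suitable absolute $\epsilon$ and $\ell$, this is at most $-\epsilon s^2r_0$. Meanwhile $\|f\|_*^2\lesssim s^2/r_0$. As $Q_-^{q_-}(f)\ge0$, it follows that $q_-\asymp r_0$.

The equation for $y$ thus has bounded coefficients on $|x|\le1/2$, and Harnack's inequality gives $y\gtrsim1$ for $|x|\le1/4$. Since $y$ is a zero mode and $y-\zeta$ vanishes at the node, (4) gives

$$q_-^2\|y-\zeta\|_*^2\le Q_-^{q_-}(y-\zeta)=Q_-^{q_-}(\zeta)\lesssim r_0.$$

Hence $\|y\|_*^2\lesssim1/r_0$. The probability measure $dP=y^2dr/(r\|y\|_*^2)$ therefore gives a weight $p\gtrsim1$ to the interval $\delta\le x\le2\delta$. On that interval $2r^2\phi^2\ge\kappa q_-^2$, for some $\kappa\le1$ with $\kappa\asymp s^2$.

*Step 5: the width of the band.* We use a variant of Temple's inequality [18]. Let $q>0$ and $m=q^2+2r^2\phi^2$. For real $f$ with $f(r_0)=f_0$, Eq. (4) gives

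$$\begin{aligned}Q_+^q(f)&=Q_-^{q_-}(f-f_0y)+\int(m-q_-^2)f^2\frac{dr}r\\&\ge\int\big[mf^2-2q_-^2f_0yf+q_-^2f_0^2y^2\big]\frac{dr}r\ \ge\ f_0^2q_-^2\|y\|_*^2\Big(1-\int\frac{q_-^2}{m}\,dP\Big).\end{aligned}$$

The last step minimises pointwise over $f$. Put $\eta=p\kappa/2\asymp s^2$ and choose $q^2=(1-\eta)q_-^2$. Then

$$\int\frac{q_-^2}m\,dP\le\frac{1-p}{1-\eta}+\frac p{1-\eta+\kappa}\le\frac{1-p\kappa/2}{1-\eta}=1.$$

Hence $q_+^2\le(1-\eta)q_-^2$. The range

$$(1-\tfrac34\eta)q_-^2\le q^2\le(1-\tfrac14\eta)q_-^2$$

thus lies inside the band. Its length in $q$ is at least $\eta q_-/4\gtrsim r_0s^2\gtrsim\sqrt C$, by (11). For large $C_0$ it contains $\gtrsim\sqrt C$ integers, all unstable by Proposition 1.

*Step 6: the growth rate.* For these $q$ we have both $L_+\ge\eta q_-^2/(4r^2)$ and $L_+\ge-n$. Recall that $-n\ge-M$ everywhere and $-n\ge1$ for $r\ge201r_0$. A convex combination of the two bounds, with weight a small multiple of $\eta$ on the second, gives $L_+\gtrsim s^2$.

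Since $\int ny^2r\,dr>0$, the argument of Step 3 gives $\|y\|^2\lesssim r_0^2\|y\|_*^2$. Also $Q_-^q(y)\le-\frac14\eta q_-^2\|y\|_*^2$. Therefore $Q_-^q(y)+\tau\langle y,L_+^{-1}y\rangle<0$ whenever $\tau$ is below a small multiple of $s^4$. By the proof of Proposition 1, $\lambda\gtrsim s^2\gtrsim\sqrt C/r_0$. Undoing the rescaling completes the proof. ∎

The power $\sqrt C$ in the channel count is optimal. For $V=r^2$ we have $q_-^2\le\max r^2n=\mu^2/4$. For large $\mu$, apply (4) to a bump $0\le f\le1$ on an annulus of width $\asymp\sqrt\mu$ that lies in $r^2\le\mu/2$ and avoids the node. This gives $C\ge2\pi\int(nf^2-f'^2)\,r\,dr\gtrsim\mu^2$. So at most $O(\sqrt C)$ channels are unstable.

We now turn to the harmonic torus, $V=\frac k4(r-R_S)^2$. Rescaling sets $k=1$, with frequencies measured in units of $\sqrt k$. The problem then depends only on

$$R=k^{1/4}R_S,\qquad\gamma=C/C_*,\qquad C_*=8\pi^{3/2}\approx44.5.$$

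Tight confinement and a large radius are thus the same limit. To prove stability we must also control the channels $q\le q_+$, where oscillatory instabilities may occur.

**Theorem 3.** *Let $C$ range over a compact subset of $(0,\infty)$. For all sufficiently large $R$, and uniformly in $C$, every RDS has*

$$q_+=R-\tfrac34\gamma+O(R^{-1}),\qquad q_-=R+\tfrac14\gamma+O(R^{-1}). \tag{12}$$

*Every unstable eigenvalue is of one of two kinds.*

*(i) The channel $q$ is within $O(R^{-1})$ of the interval $[q_+,q_-]$, and*

$$\lambda^2=\frac4{R^2}\Big[(q-q_+)(q_--q)+O(R^{-1})\Big]. \tag{13}$$

*(ii) The channel satisfies $q=(R-\gamma)/\sqrt2+O(R^{-1})$, and $\operatorname{Re}\lambda=O(R^{-2})$.*

*Proof.* We now put $x=r-R$ and $t=q/R$, and absorb a factor $\sqrt r$ into all mode functions. It suffices to treat $0\le t\le2$, since larger $q$ will be stable by (12) and Proposition 1. The noninteracting operator is

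$$H_0(q)=-\partial_r^2+\frac{x^2}4+\frac{q^2-1/4}{r^2}.$$

Let $\chi_j$ be the oscillator eigenfunctions, with $\chi_0=(2\pi)^{-1/4}e^{-x^2/4}$, $\chi_1=x\chi_0$ and $\chi_2=(x^2-1)\chi_0/\sqrt2$. The four lowest eigenvalues of $H_0(q)$ are $j+\frac12+t^2+O(R^{-2})$, with eigenfunctions $\chi_j+O(R^{-1})$ in $L^2$.

To see this, note that for $|x|\le R/2$ the centrifugal term is $t^2(1-2x/R)+O((1+x^2)/R^2)$. The term of order $1/R$ is odd and shifts no level. So the first-order eigenfunctions, cut off to this region, have residuals $O(R^{-2})$. A partition of unity at $|x|\asymp\sqrt R$ excludes other low eigenvalues: inside, the centrifugal term is $t^2+o(1)$, and outside, the operator is $\gtrsim R$ by Hardy's inequality.

Put $W=\phi^2$. Since $\phi$ has one node, $\mu$ is the second eigenvalue of $H_0(0)+W$. Now $\int_{|x|\le R/2}W\,dr=O(R^{-1})$, so the min-max principle with cut-off versions of $\chi_0,\chi_1$ gives $\mu\le3/2+o(1)$. The maximum of $W$ is then attained in $|x|\le3$ and is at most 2. Equation (2) has bounded coefficients on $|x|\le4$, and so

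$$\|W\|_\infty\lesssim\int_{|x|\le4}W\,dr=O(R^{-1}).$$

Ordinary perturbation theory now gives $(2\pi r/C)^{1/2}\phi=\pm\chi_1+O(R^{-1})$ in $L^2$. Consequently

$$W_{jl}=\int\chi_jW\chi_l\,dr=\frac C{2\pi R}\int\chi_j\chi_l\chi_1^2\,dx+O(R^{-2}).$$

With $w=\gamma/R$, the Gaussian integrals give, up to $O(R^{-2})$,

$$W_{00}=w,\quad W_{11}=\tfrac32w,\quad W_{22}=\tfrac78w,\quad W_{02}=\tfrac{w}{2\sqrt2},\quad W_{01}=0,\quad\mu=\tfrac32+\tfrac32w.$$

Write $L_\pm=H\pm W$, where $H=H_0(q)+2W-\mu$. The low eigenfunctions of $H$ are $e_j=\chi_j+O(R^{-1})$. To accuracy $O(R^{-2})$, its lowest eigenvalues are

$$h_0=t^2-1+\tfrac12w,\qquad h_1=t^2+\tfrac32w,\qquad h_2=t^2+1+\tfrac14w,$$

and all others are at least $t^2+2-o(1)$. The lowest eigenvalues of $L_\pm$ are $h_0\pm w+O(R^{-2})$, which proves (12).

Let $\lambda$ be unstable, and put $\Omega=i\lambda$, $u=(a+ib)/2$ and $v=(a-ib)/2$. Equation (3) becomes

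$$(H-\Omega)u=-Wv,\qquad(H+\Omega)v=-Wu.$$

Take inner products with $u$ and $v$ respectively. Since $\operatorname{Im}\Omega\neq0$, the imaginary parts give $\|u\|=\|v\|$, and we normalise both to 1. Then $\Omega$ is within $\|W\|_\infty$ of some $h_j$, and $-\Omega$ is within $\|W\|_\infty$ of some $h_l$. Thus $h_j+h_l=O(R^{-1})$. Up to the symmetry $(u,v,\Omega)\to(v,u,-\Omega)$, the pair $(j,l)$ is $(0,0)$, $(0,1)$, $(0,2)$ or $(1,1)$.

These levels are isolated by gaps $1-o(1)$. So after a choice of phase, $u=e_j+O(R^{-1})$ and $v=e^{i\alpha}e_l+O(R^{-1})$. Projecting onto $e_j$ and $e_l$ gives

$$h_j-\Omega=-e^{i\alpha}W_{jl}+O(R^{-2}),\qquad h_l+\Omega=-e^{-i\alpha}W_{jl}+O(R^{-2}), \tag{14}$$

and hence

$$h_j+h_l=-2W_{jl}\cos\alpha+O(R^{-2}). \tag{15}$$

*Pair $(0,0)$.* Equation (15) gives $|h_0|\le w+O(R^{-2})$. The product of the two equations (14) gives $\lambda^2=w^2-h_0^2+O(R^{-3})$. This is case (i).

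*Pair $(0,1)$.* Here $W_{01}=O(R^{-2})$. So $2t^2-1+2w=O(R^{-2})$ and $\operatorname{Im}\Omega=O(R^{-2})$. This is case (ii).

*Pair $(0,2)$.* Equation (15) would require $2t^2+\frac34w\le w/\sqrt2+O(R^{-2})$. This is impossible for large $R$, because $3/4>1/\sqrt2$.

*Pair $(1,1)$.* Equation (15) reads $2t^2+3w(1+\cos\alpha)=O(R^{-2})$. Hence $t=O(R^{-1})$, $\cos\alpha=-1+O(R^{-1})$ and $b=-2ie_1+o(1)$. Also $|\lambda|=O(R^{-1})$, by (14).

The operator $L_+$ has the eigenvalue $3w+O(R^{-2})$, with eigenfunction $e_1+O(R^{-1})$. All its other eigenvalues have modulus at least $1/2$. So, with constants depending on the range of $C$,

$$\|L_+^{-1}\|\lesssim R,\qquad\langle b,L_+^{-1}b\rangle\gtrsim R\|b\|^2.$$

Equation (5) therefore applies. It shows that $\lambda^2$ is real, and so positive. The only negative eigenvalue of $L_-$ is below $-1/2$, whence $-Q_-^q(b)\le2\|L_-b\|^2$. Thus

$$\lambda^2R\|b\|^2\lesssim-Q_-^q(b)\le2\lambda^4\|L_+^{-1}b\|^2\lesssim\lambda^4R^2\|b\|^2.$$

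This gives $\lambda^2\gtrsim R^{-1}$, contradicting $|\lambda|=O(R^{-1})$. ∎

The band (12) has width $\gamma+O(R^{-1})$, while $q$ must be an integer. This yields the sharp threshold.

**Corollary 4.** *(a) Fix $0<C<C_*$. There is a constant $K$ such that, for large $R$, every RDS is stable provided that*

$$\tfrac34\gamma+\frac KR<R-\lfloor R\rfloor<1-\tfrac14\gamma-\frac KR\qquad\text{and}\qquad\operatorname{dist}\Big(\frac{R-\gamma}{\sqrt2},\,\mathbb Z\Big)>\frac KR.$$

*The set of stable radii has asymptotic density exactly $1-C/C_*$.*

*(b) For each $\epsilon>0$ there is $R_\epsilon$ such that every RDS with $R\ge R_\epsilon$ and $C\ge C_*+\epsilon$ is unstable.*

*Proof.* The two conditions in (a) exclude cases (i) and (ii) of Theorem 3. The terms $K/R$ affect only a set of measure $O(\ln R)$ among the radii up to $R$. Conversely, the band contains an integer for a set of radii of density $\gamma$, and these radii are unstable by Proposition 1.

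For (b), Eq. (12) gives $q_--q_+>1$ uniformly for $C_*+\epsilon\le C\le C_0$ when $R$ is large. Theorem 2 covers $C\ge C_0$. ∎

In physical terms the threshold is $Na_s/a_z=2\pi$. Case (i) describes the scattering of two atoms from the radially excited state into the radial ground state, with angular momenta $\pm q$. The same process generates twin-atom beams in a straight waveguide [19]. On a ring it can be switched off, because angular momentum is quantised.

These results delimit the conclusions of Ref. [13]. Below $C_*$, increasing $k$ at fixed $R_S$ takes the soliton through infinitely many windows of complete linear stability. Tight toroidal confinement therefore can stabilise it. Well above $C_*$, Eq. (13) gives a largest growth rate close to $k^{1/4}\gamma/R_S$ in the original units, so tightening the trap does hasten the decay.

For $C=400$ and $k=1$, this rate corresponds to an asymptotic decay time of about $0.11R_S$. The numerical fit of Ref. [13], made at moderate radii, is $0.135R_S+0.444$. By Proposition 1 and Eq. (13), the fastest channel seeds

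$$N_v=k^{1/4}R_S-\frac C{32\pi^{3/2}}$$

vortex pairs, to the nearest integer and up to a correction $O(R^{-1})$ before rounding. In the narrow limit the count is thus set by the trap width rather than by the healing length.

In summary, the coupling alone forces the snake instability in every convex trap, and in a narrow harmonic torus it does so precisely above $C_*=8\pi^{3/2}$. The results concern the linearised dynamics of stationary single rings. We have not computed $C_0$, which must be at least $C_*$, nor the radius beyond which Theorem 3 applies. A proof of the numerically observed instability at all intermediate couplings in the ordinary harmonic trap remains open.

---

[1] E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988).

[2] F. Rousset and N. Tzvetkov, Math. Res. Lett. **17**, 157 (2010).

[3] A. E. Muryshev, H. B. van Linden van den Heuvell, and G. V. Shlyapnikov, Phys. Rev. A **60**, R2665 (1999).

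[4] J. Brand and W. P. Reinhardt, Phys. Rev. A **65**, 043612 (2002).

[5] Y. S. Kivshar and X. Yang, Phys. Rev. E **50**, R40 (1994).

[6] G. Theocharis, D. J. Frantzeskakis, P. G. Kevrekidis, B. A. Malomed, and Y. S. Kivshar, Phys. Rev. Lett. **90**, 120403 (2003).

[7] L. D. Carr and C. W. Clark, Phys. Rev. A **74**, 043613 (2006).

[8] G. Herring, L. D. Carr, R. Carretero-González, P. G. Kevrekidis, and D. J. Frantzeskakis, Phys. Rev. A **77**, 023625 (2008).

[9] T. Kapitula, P. G. Kevrekidis, and R. Carretero-González, Physica D **233**, 112 (2007).

[10] P. G. Kevrekidis, W. Wang, R. Carretero-González, and D. J. Frantzeskakis, Phys. Rev. Lett. **118**, 244101 (2017).

[11] L. A. Toikka, J. Hietarinta, and K.-A. Suominen, J. Phys. A **45**, 485203 (2012).

[12] W. Wang, P. G. Kevrekidis, R. Carretero-González, D. J. Frantzeskakis, T. J. Kaper, and M. Ma, Phys. Rev. A **92**, 033611 (2015).

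[13] L. A. Toikka and K.-A. Suominen, Phys. Rev. A **87**, 043601 (2013); arXiv:1210.3994.

[14] L. A. Toikka and K.-A. Suominen, arXiv:1401.2750 (2014).

[15] P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).

[16] M. Grillakis, Comm. Pure Appl. Math. **41**, 747 (1988); C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8**, 119 (1988).

[17] V. Bargmann, Proc. Natl. Acad. Sci. USA **38**, 961 (1952).

[18] G. Temple, Proc. R. Soc. Lond. A **119**, 276 (1928).

[19] R. Bücker *et al.*, Nat. Phys. **7**, 608 (2011).
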